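\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\tp}{top}

\title{Automatic Integral Reduction with Linearly Many Seeds\\
and in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm for reducing loop integrals to master integrals, and prove
its success and its cost for every topology with an invertible external Gram
matrix. Each such topology has a finite, complete set of symbolic reduction
rules, which can be found by linear algebra. An integral with indices of size
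$N$ is reduced by $O(N)$ integration by parts identities, with seeds in a tube
of constant width, and this order is optimal. After a precomputation which
depends only on the topology, the reduction coefficients are obtained with
$\sqrt N(\log N)^{O(1)}$ arithmetic operations. The best previous seeding
strategy has linear cost and is heuristic.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Precise predictions in quantum field theory require the evaluation of very many
loop integrals. They are made possible by the integration by parts (IBP)
identities~\cite{ibp}, which express the integrals of a topology through a few
master integrals. The cost of this step rises quickly with the powers of the
propagators and numerators, and high powers are common in gravity, in effective
theories and in the computation of moments. It is therefore useful to know which
identities are needed for a given integral, and how much work it takes to solve
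them.

Laporta's method~\cite{laporta} evaluates the identities at a finite set of
integer indices, the seeds, and applies Gauss elimination. Anastasiou and
Lazopoulos made it publicly available in the program AIR~\cite{air}. They
controlled the growth of intermediate expressions by masking them, and detected
vanishing coefficients numerically. The seeds are chosen by an empirical rule,
which takes all integrals up to the complexity of the target. For $n$ indices of
total size $N$ this gives up to order $N^n$ seeds, with no guarantee that they
suffice.

Finite field arithmetic~\cite{finite} and a better selection of
equations~\cite{modern} have since made reductions much faster. The best scaling
in the number of seeds is due to Berman, Charton, Luna, Wilhelm and
Zeng~\cite{tube}, who use $O(N)$ seeds in a thin tube joining the target to the
masters. They derive such a tube for the one-loop bubble, and demonstrate the
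strategy on the two-loop double pentagon. For general topologies it is a
heuristic.

An alternative is to search for rules with symbolic
indices~\cite{litered,groebner,smithzeng,liumitov,seedless,generating}. In
particular, Liu and Mitov~\cite{liumitov} write reductions as products of $O(N)$
matrices. The difficulty is that a rule which holds for generic indices can
divide by zero on infinitely many integer points; examples for the pentabox are
discussed in~\cite{seedless}. To our knowledge, none of these searches has been
proved to end with a complete set of rules for every topology.

The general results come from the theory of holonomic modules. Smirnov and
Petukhov~\cite{finitemasters} proved, non-constructively, that the number of
masters is finite. The integration algorithms of~\cite{ot,sst,bcl} are
constructive, but do not provide a linear bound on the seeds. Linear time
evaluation of holonomic sequences with two indices was studied
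in~\cite{massazza}.

In this paper we prove that a complete set of rules always exists, and that a
tube of constant width always suffices. We then go below linear cost, which is
impossible for a method that generates the IBP identities one at a time. Two
observations are responsible. First, the rules can be labelled by directions in
index space, and finitely many of them cover all directions. Second, a ball of
integrals can be moved from the target to the origin without meeting a vanishing
denominator, provided that its radius is enlarged at suitable points, at most
$n$ times.

We rely on several known ideas. Each of our rules is a $b$-function relation for
a weight vector, whose existence for holonomic systems is
classical~\cite[Section~5.1]{sst}. We need a degree bound which is uniform in
the weight, and obtain it by adapting Joseph's proof of Bernstein's
inequality~\cite{coutinho}. The role of hyperplanes as singularities of
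holonomic recurrences is known from~\cite{loeser}, and the use of Diophantine
approximation to preserve signs from~\cite{franktardos}. The fast methods for
products of matrices are those of~\cite{chudnovsky,bgs}.

In Section~\ref{sec:algorithm} we describe the algorithm, and in
Section~\ref{sec:features} we state its properties. The rules are constructed in
Section~\ref{sec:rules}. We prove the linear bound on the seeds in
Section~\ref{sec:tube} and the sublinear bound on the operations in
Section~\ref{sec:fast}. Section~\ref{sec:large} treats the size of the
coefficients, and Section~\ref{sec:bubble} contains an explicit complete set of
rules. We conclude in Section~\ref{sec:conclusions}.

\section{The reduction algorithm}
\label{sec:algorithm}

We consider $L$ loop momenta $\ell_i$ and $E\ge0$ external momenta $p_f$, and
assume that the Gram matrix $G_{fg}=p_f\cdot p_g$ is invertible. There are
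$n=L(L+1)/2+LE$ scalar products which involve a loop momentum. A topology is a
list $z_1,\dots,z_n$ of inverse propagators and irreducible numerators, related
to these scalar products by an invertible affine transformation. The masses are
arbitrary. All coefficients, including the dimension $d$, belong to
$K=\QQ(x_1,\dots,x_v)$, where the $x_i$ are the parameters which are kept
symbolic.

We write the integrands as
\begin{equation}
[\nu]=z_1^{-\nu_1}\cdots z_n^{-\nu_n},\qquad \nu\in\cZ ,
\end{equation}
where $\cZ\subset\ZZ^n$ is defined by $\nu_i\le0$ for the irreducible
numerators. Let $F$ be their linear span over $K$. The IBP operators $O_\alpha$
are the operators $\frac{\partial}{\partial\ell_i}\cdot\eta$, where $\eta$ is a
loop or external momentum. The identities with seed $\mu\in\cZ$ state that the
expressions $O_\alpha[\mu]$ integrate to zero. We use $\equiv$ for equality
modulo these identities. The master integrals are a basis of
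\begin{equation}
V=F\Big/\sum_\alpha O_\alpha F .
\end{equation}

Let $\cA$ be the algebra of differential operators generated by the $z_i$ and
$\partial_i=\partial/\partial z_i$. With $e_i$ the unit vectors, they act as
\begin{equation}
\label{eq:action}
z_i[\nu]=[\nu-e_i],\qquad \partial_i[\nu]=-\nu_i[\nu+e_i].
\end{equation}
We denote by $\cA_k$ the operators of total degree at most $k$ in the $z_i$ and
$\partial_i$. Each $O_\alpha$ is a constant plus a vector field with affine
coefficients, so $O_\alpha\in\cA_2$. By Eq.~\eqref{eq:action}, no operator in
$\cA$ turns a non-positive index into a positive one.

A \emph{rule} is an operator $P=\sum_\alpha O_\alpha U_\alpha$, with
$U_\alpha\in\cA$, which acts for all $\nu$ as
\begin{equation}
\label{eq:rule}
P[\nu]=b(w\cdot\nu)\,[\nu]-\sum_{a\in A}f_a(\nu)\,[\nu+a].
\end{equation}
Here $w\neq0$ is an integer vector, $b\neq0$ is a polynomial in one variable,
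the $f_a$ are polynomials, and $A$ is a finite set of shifts with $w\cdot a<0$.
The expression $P[\nu]$ is a combination of IBP identities, whose seeds are the
terms of $U_\alpha[\nu]$. They lie at a bounded distance from $\nu$, in its
sector or in subsectors. We call $b(w\cdot\nu)$ the \emph{pivot}. Where it is
non-zero, the rule eliminates $[\nu]$.

As an example, take the massless one-loop box in the notation of~\cite{air}. The
identity $T_1$ of that paper, at the seed $\nu-e_1$, is
\begin{align}
s(\nu_1-1)[\nu]\equiv{}&(\nu_1+\nu_2+2\nu_3+\nu_4-d-1)[\nu-e_1]
+(\nu_1-1)[\nu-e_3]\nonumber\\
&+\nu_2[\nu-e_1+e_2-e_3]+\nu_4[\nu-e_1-e_3+e_4].
\end{align}
This is a rule with $w=e_1$. It lowers the linear form $u\cdot\nu$ in every term
whenever $u_1,u_3>0$ and $u_2,u_4<u_1+u_3$. A single rule thus serves an open
cone of directions $u$.

We call a finite set of rules \emph{complete} if their cones
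\begin{equation}
\label{eq:cone}
\{u\in\RR^n:\ u\cdot w>0,\quad u\cdot a<0\ \text{ for all }a\in A\}
\end{equation}
cover $\RR^n\setminus\{0\}$. This condition can be checked by linear
programming. The algorithm consists of the following steps, of which the first
two are performed once for each topology.

\begin{itemize}
\item \emph{Rule generation:} We make an ansatz of bounded degree for the
$U_\alpha$ and for $b$. For a given $w$, Eq.~\eqref{eq:rule} is a linear system
for their coefficients. We increase the degree and the range of $w$ until the
rules form a complete set.
\item \emph{Table of simple integrals:} We reduce the integrals in a fixed ball
around the origin by Gauss elimination.
\item \emph{Choice of path:} We join the target $\nu$ to the origin by a path
with short steps. The target will at all times be expressed through the
integrals in a ball, the \emph{window}, centred at the current point.
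\item \emph{Enlarging the window:} Before each step we check whether a
hyperplane $w\cdot\nu=0$ is about to come near the boundary of the window. If
so, we increase the radius until the hyperplane passes well inside.
\item \emph{Substitution:} We move the window by one step, and apply one rule to
each integral which is left outside. When the window reaches the origin, we
insert the table.
\end{itemize}

\section{Features of the algorithm}
\label{sec:features}

We write $|\cdot|$ for the Euclidean norm, and take a target $\nu\in\cZ$ with
$N=|\nu|\ge2$. The constants implied by $O$ depend only on the topology, and
$\tO$ also omits powers of $\log N$.

\begin{theorem}
The following statements hold for every topology of
Section~\ref{sec:algorithm}.
\begin{enumerate}
\item[(i)] There is a complete set of rules with $\deg U_\alpha\le10\cdot432^n$.
Every integral outside a fixed ball is expressed by one of these rules through
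integrals of strictly smaller norm, in the same sector or in subsectors.
\item[(ii)] There is a computable constant $C$ such that every $[\nu]$ is
reduced to master integrals by the identities whose seeds lie in $\cZ$ within
distance $C$ of the segment from $0$ to $\nu$. These are $O(N)$ identities. If
$[\nu]\not\equiv0$, any set of IBP identities which reduces it has at least
$N/3-O(1)$ elements.
\item[(iii)] Once the rules and the table are known, the coefficients of the
masters in $[\nu]$ can be computed with $\tO(\sqrt N)$ arithmetic operations in
$K$. No intermediate coefficient has to be tested for zero.
\item[(iv)] These coefficients are ratios of polynomials in
$\ZZ[x_1,\dots,x_v]$ of degree $O(N)$, with integers of $O(N\log N)$ bits. The
polynomials can be computed in expanded form with $\tO(N^{v+1})$ bit operations.
\end{enumerate}
\end{theorem}

Part (ii) also justifies the seeding rule of AIR up to an additive constant.
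That rule is phrased in terms of
\begin{equation}
{\cal N}_+(\nu)=\sum_i\max(\nu_i-1,0),\qquad
{\cal N}_-(\nu)=\sum_i\max(-\nu_i,0).
\end{equation}
Neither function increases along the segment from $\nu$ to $0$, and each changes
by at most $\sqrt n\,C$ over a distance $C$. Therefore the seeds $\mu\in\cZ$
with
\begin{equation}
{\cal N}_\pm(\mu)\le{\cal N}_\pm(\nu)+\sqrt n\,C
\end{equation}
always suffice, however large the target is.

Cut propagators, vanishing sectors and symmetries impose further linear
relations. A reduction in $V$ remains valid when they are imposed, so the upper
bounds apply in these cases too.

\section{Constructing the rules}
\label{sec:rules}

We first show that the IBP identities account for almost all operators of a
given degree. Define
\begin{equation}
J_k=\cA_k\cap\sum_\alpha O_\alpha\cA_{2k},
\qquad\text{so that}\qquad J_k\cA_j\subset J_{k+j}.
\end{equation}
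The dimension of $\cA_k$ is $\binom{k+2n}{2n}$, which grows as $k^{2n}$. The
following bound is a quantitative form of the holonomicity used
in~\cite{finitemasters}.

\begin{lemma}
\label{lem:count}
$\dim(\cA_k/J_k)\le h(k)$, where $h(k)=2^n\binom{2k+n}{n}$.
\end{lemma}

\begin{proof}
The spaces $\cA_k$ are unchanged by affine changes of variables. We may
therefore use $S_{ij}=\ell_i\cdot\ell_j$ and $T_{if}=\ell_i\cdot p_f$, with
derivatives $Y_{ij}=(1+\delta_{ij})\partial/\partial S_{ij}$ and
$\Pi_{if}=\partial/\partial T_{if}$. The matrices $S$ and $Y$ are symmetric. The
chain rule gives
\begin{align}
\frac{\partial}{\partial\ell_i}\cdot p_g
&=\sum_lT_{lg}Y_{il}+\sum_fG_{fg}\Pi_{if},\\
\frac{\partial}{\partial\ell_i}\cdot\ell_j
&=d\,\delta_{ij}+\sum_lS_{lj}Y_{il}+\sum_fT_{jf}\Pi_{if}.
\end{align}
Assign weight $1$ to $T,Y$ and weight $2$ to $S,\Pi$, and let $\cB_k$ be the
operators of weight at most $k$. Then $\cA_k\subset\cB_{2k}\subset\cA_{2k}$.
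Commutators lower the weight, so the parts of highest weight multiply as
commuting polynomials.

For the IBP operators these parts are the entries of $YT+\Pi G$ and
$YS+\Pi T^t$. Modulo the first matrix we have $\Pi=-YTG^{-1}$. The second then
becomes $YX$, where
\begin{equation}
X=S-TG^{-1}T^t
\end{equation}
is symmetric and of weight $2$. The quotient of the polynomial ring by the
highest parts is thus $K[T,X,Y]/(YX)$.

We use only the entries $(YX)_{ij}=\sum_lY_{il}X_{lj}$ with $i+j\le L+1$. Give
$X_{il}$ and $Y_{il}$ the auxiliary score
$\omega_{il}=2il-(i^2+l^2)/2-i-l$, and add scores in products. Since
\begin{equation}
\omega_{il}+\omega_{lj}=-\bigl(l-(i+j-1)\bigr)^2+\text{terms independent of }l,
\end{equation}
the unique term of highest score in $(YX)_{ij}$ is $Y_{i,i+j-1}X_{j,i+j-1}$.
These products divide the independent entries of $X$ and $Y$ into $L(L+1)/2$
disjoint pairs.

A monomial which contains both members of a pair can be replaced by monomials of
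the same weight and lower score. There are finitely many monomials of each
weight, so this process ends. The quotient is therefore spanned by the monomials
which omit at least one member of each pair. For each choice of omitted members,
$n$ variables remain. Hence at most $2^n\binom{k+n}{n}$ such monomials have
weight at most $k$.

For each of them, choose an operator which has it as its highest part. By
induction on the weight, every element of $\cB_k$ is a combination of the chosen
operators of weight at most $k$, plus an element of $\sum_\alpha O_\alpha\cB_k$.
The lemma follows on replacing $k$ by $2k$ and using
$\cA_k\subset\cB_{2k}\subset\cA_{2k}$.
\end{proof}

We now obtain a rule for each $w$, with a degree which does not depend on $w$.
Set
\begin{equation}
m=432^n,\qquad \kappa=5m .
\end{equation}

\begin{lemma}
\label{lem:rule}
For every non-zero $w\in\ZZ^n$ there is a rule $P\in J_\kappa$ with vector $w$.
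Its shifts satisfy $\sum_i|a_i|\le\kappa$.
\end{lemma}

\begin{proof}
A monomial in the $z_i$ and $\partial_i$ shifts the indices by a fixed vector
$a$, and we call $w\cdot a$ its grade. This defines a grading of $\cA$, and each
$\cA_k$ is a graded subspace. Let $\tp(P)$ be the component of highest grade of
$P\ne0$, and let $I_k$ be the span of the $\tp(P)$ with $P\in J_k$. If we filter
$J_k$ by the highest grade, the successive quotients are the graded parts of
$I_k$. Thus $\dim I_k=\dim J_k$, and every non-zero homogeneous element of $I_k$
equals $\tp(P)$ for some $P\in J_k$.

Let $\sigma=-\sum_iw_iz_i\partial_i$, so that $\sigma[\nu]=(w\cdot\nu)[\nu]$. We
have
\begin{equation}
\label{eq:closed}
I_k\cA_j\subset I_{k+j},\qquad \sigma I_k\subset I_{k+2}.
\end{equation}
The first inclusion holds because $\tp(PU)=\tp(P)U$ for a monomial $U$. The
second follows from the first, because $\sigma H=H(\sigma+t)$ for $H$
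homogeneous of grade $t$.

By Eq.~\eqref{eq:closed}, each list $(H_0,\dots,H_m)$ of elements of $\cA_m$
defines a linear map
\begin{equation}
\cA_m/I_m\longrightarrow\cA_{4m}/I_{4m},\qquad
U\longmapsto\sum_{i=0}^m\sigma^iUH_i ,
\end{equation}
which depends linearly on the list. By Lemma~\ref{lem:count} and $m\ge n$, the
space of linear maps between these quotients has dimension at most
\begin{equation}
h(m)\,h(4m)\le\frac{2^n(3m)^n}{n!}\,\frac{2^n(9m)^n}{n!}
=108^n\,\frac{m^{2n}}{n!^2}.
\end{equation}
Since $(2n)!\le4^nn!^2$, the space of lists has dimension
\begin{equation}
(m+1)\binom{m+2n}{2n}>\frac{m}{4^n}\,\frac{m^{2n}}{n!^2}
=108^n\,\frac{m^{2n}}{n!^2}.
\end{equation}
Some non-zero list therefore gives the zero map:
\begin{equation}
\label{eq:kernel}
\sum_i\sigma^iUH_i\in I_{4m}\qquad\text{for all }U\in\cA_m .
\end{equation}

Write the $H_i$ with all derivatives on the right, and choose a monomial of the
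largest degree $r\le m$ which occurs in any of them. Up to a sign, a commutator
with $z_j$ differentiates an ordered monomial with respect to $\partial_j$, and
a commutator with $\partial_j$ differentiates it with respect to $z_j$. Take the
$r$ commutators which remove the chosen monomial. They turn each $H_i$ into a
constant $b_i\in K$, and not all $b_i$ vanish.

When expanded, this nested commutator has the form
$H\mapsto\sum_t\pm U_tHU'_t$, with $U_t,U_t'\in\cA_m$ independent of $H$.
Equations~\eqref{eq:closed} and~\eqref{eq:kernel} now give
\begin{equation}
b(\sigma):=\sum_ib_i\sigma^i
=\sum_t\pm\Bigl(\sum_i\sigma^iU_tH_i\Bigr)U'_t\ \in\ I_{5m}.
\end{equation}
The operator $b(\sigma)$ is non-zero and has grade $0$, so it is $\tp(P)$ for
some $P\in J_\kappa$. All other terms of $P$ have negative grade and degree at
most $\kappa$. This is Eq.~\eqref{eq:rule}.
\end{proof}

\begin{lemma}
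\label{lem:cover}
Take one rule from Lemma~\ref{lem:rule} for each non-zero $w\in\ZZ^n$ with
$\max_i|w_i|\le(2\kappa)^n$. These rules form a complete set.
\end{lemma}

\begin{proof}
Let $u$ be a unit vector. By Dirichlet's theorem on simultaneous approximation,
there are an integer $1\le q\le(2\kappa)^n$ and a vector $w\in\ZZ^n$ with
$|qu_i-w_i|\le1/(2\kappa)$ for all $i$. Then $|w_i|\le q$, and
\begin{equation}
u\cdot w\ge q-\frac{\sqrt n}{2\kappa}\ge\frac12 .
\end{equation}
In particular $w\ne0$. The shifts of its rule satisfy $w\cdot a\le-1$ and
$\sum_i|a_i|\le\kappa$, so that
\begin{equation}
q\,u\cdot a\le w\cdot a+\tfrac12\le-\tfrac12 .
\end{equation}
Thus $u$ lies in the cone of this rule.
\end{proof}

The rule generation of Section~\ref{sec:algorithm} therefore terminates. The
rest of the paper applies to any complete set, including one found at a much
lower degree.

\section{Reduction with a linear number of seeds}
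\label{sec:tube}

Fix a complete set of rules. By compactness of the sphere, there is a rational
$0<\delta\le1$ such that every unit vector $u$ has a rule with
\begin{equation}
\label{eq:margin}
u\cdot w\ge\delta,\qquad u\cdot a\le-\delta\quad\text{for all }a\in A .
\end{equation}
Such a $\delta$ can be found by linear programming. For the set of
Lemma~\ref{lem:cover}, the proof gives $\delta=\frac12(2\kappa)^{-n}$. We order
the rules, and call the first one which satisfies Eq.~\eqref{eq:margin} the rule
for $u$.

We read off three more integers from the rules. Let $\Lambda$ bound all $|w|$.
Let $\rho\ge1$ bound all $|a|$, and also the distance from $\nu$ to the seeds
used in $P[\nu]$. Let $\beta\ge0$ bound the absolute values of the integer roots
of all the polynomials $b$. We choose a rational $R_0$ and define radii by
\begin{equation}
\label{eq:radii}
R_0\ge\frac{\max(\rho^2,\,2\beta+1)}{\delta},\qquad
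R_j=\frac{6n\Lambda^{n+1}}{\delta}\,R_{j-1}\quad(1\le j\le n).
\end{equation}

The window with centre $c\in\RR^n$ and radius $R$ is
$W(c,R)=\{\mu\in\ZZ^n:|\mu-c|\le R\}$. We call it \emph{safe} if $R\ge R_0$ and
the vector $w$ of every rule satisfies
\begin{equation}
|w\cdot c|\le\tfrac12\delta R\quad\text{(near)}
\qquad\text{or}\qquad
|w\cdot c|\ge3\Lambda R\quad\text{(far)}.
\end{equation}

\begin{lemma}
\label{lem:step}
Let $W(c,R)$ be safe, and let $\mu\in\ZZ^n$ satisfy $R<|\mu-c|\le2R$. The rule
for the direction of $\mu-c$ has a non-zero pivot at $\mu$, and all its shifts
satisfy $|\mu+a-c|\le|\mu-c|-\delta/2$.
\end{lemma}

\begin{proof}
Put $y=\mu-c$. If $w$ is near, then
\begin{equation}
w\cdot\mu=w\cdot c+w\cdot y\ge-\tfrac12\delta R+\delta R>\beta .
\end{equation}
If $w$ is far, then $|w\cdot\mu|\ge3\Lambda R-2\Lambda R>\beta$. In both cases
the integer $w\cdot\mu$ is not a root of $b$. Since $\rho^2\le\delta|y|$, we
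also have
\begin{equation}
|y+a|^2\le|y|^2-2\delta|y|+\rho^2\le|y|^2-\delta|y|
\le\bigl(|y|-\delta/2\bigr)^2 .\qedhere
\end{equation}
\end{proof}

A window centred at the origin is safe for every $R\ge R_0$. Hence one rule
lowers the norm of any integral with $|\mu|>R_0$. Together with
Lemmas~\ref{lem:rule} and~\ref{lem:cover}, this proves part (i) of the Theorem.

Repeated lowering of the norm may spread over a region with of order $N^n$
points. To prevent this we move the centre. We call $c_0,c_1,\dots,c_M=0$ a
\emph{monotone path} if $|c_{t+1}-c_t|\le\delta/2$ and if, for every rule,
$|w\cdot c_t|$ does not increase with $t$.

\begin{lemma}
\label{lem:path}
For a monotone path there are integers $0\le j(0)\le\dots\le j(M)\le n$ such
that all the windows $W(c_t,R_{j(t)})$ are safe.
\end{lemma}

\begin{proof}
We keep a list $w_1,\dots,w_j$ of linearly independent rule vectors, which is
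initially empty. At the point $c_t$, as long as some rule vector $w$ outside the
span of the list has $|w\cdot c_t|<3\Lambda R_j$, we append it and increase $j$
by one. Let $j(t)$ be the length of the list when this stops. Linear
independence gives $j(t)\le n$, and all rule vectors outside the span are now
far.

It remains to show that a rule vector $w=\sum_i\lambda_iw_i$ in the span is
near. Here $j=j(t)\ge1$. The vector $w_i$ was appended at a point $c$ with
$|w_i\cdot c|<3\Lambda R_{i-1}$. By monotonicity,
$|w_i\cdot c_t|<3\Lambda R_{j-1}$ for all $i\le j$.

Choose $j$ coordinates in which the $w_i$ have a non-zero determinant. This
determinant is an integer, so Cramer's rule and Hadamard's inequality give
$|\lambda_i|\le\Lambda^n$. Therefore
\begin{equation}
|w\cdot c_t|\le3n\Lambda^{n+1}R_{j-1}=\tfrac12\delta R_j .\qedhere
\end{equation}
\end{proof}

We can now prove part (ii).

\begin{itemize}
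\item \emph{Moving the window:} Suppose that the target is expressed through the
integrals in $W(c_t,R_{j(t)})$, and put $R=R_{j(t+1)}$. All of them lie within
$R+\delta/2$ of $c_{t+1}$. By Lemma~\ref{lem:step}, each one outside
$W(c_{t+1},R)$ is expressed through integrals inside it by a single rule. By
Eq.~\eqref{eq:action}, all integrals and seeds which occur remain in $\cZ$. The
seeds lie within $R_n+\rho$ of $c_t$.

The straight path $c_t=(1-t/M)\nu$, with $M=\lceil2N/\delta\rceil$, is monotone.
It takes $[\nu]$ to a combination of the integrals in $W(0,R_n)\cap\cZ$. This
uses $O(N)$ operations, and only a bounded number of coefficients are stored at
any time.

\item \emph{Completing the table:} The finite set $W(0,R_n)\cap\cZ$ thus spans
$V$. We add to it any preferred master integrals. The linear relations among its
elements form a finite dimensional space, and each relation uses finitely many
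identities. Hence all of them follow from the seeds in some ball $W(0,R_*)$, and
we may take
\begin{equation}
C=\max(R_n+\rho,\,R_*).
\end{equation}
A tube of radius $C$ and length $N$ contains $O(N)$ lattice points.

To compute $R_*$, we enlarge the ball until exactly $\dim V$ of the tabulated
integrals remain independent. The number $\dim V$ is computable by known
methods. The right module $\cA/\sum_\alpha O_\alpha\cA$ is holonomic by
Lemma~\ref{lem:count}. The left module $F$ is holonomic as well; it has one
generator, annihilated by $\partial_iz_i$ for the propagators and by
$\partial_i$ for the numerators. The space $V$ is their tensor product over
$\cA$. Equivalently, it is obtained by transposing the first module, taking the
tensor product over $K[z]$, and integrating over all
$z_i$~\cite{finitemasters}. Oaku and Takayama give algorithms which compute
tensor products and integrals of holonomic modules from their
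presentations~\cite{ot}.

\item \emph{The lower bound:} Suppose that a combination of identities expresses
$[\nu]$ through the masters. Join two integrals when they occur in the same
identity. If the connected component of $\nu$ contained no master, the
identities in that component would give $[\nu]\equiv0$. Otherwise a chain of
distinct identities joins $\nu$ to a master. The terms of an identity lie within
$\sqrt2$ of its seed, so each link covers a distance less than $3$. At least
$N/3-O(1)$ identities are therefore needed.
\end{itemize}

\section{Reduction in sublinear time}
\label{sec:fast}

The lower bound counts identities. It does not prevent us from performing many
substitutions together, if they follow a periodic pattern. To prove part (iii)
we choose a monotone path on which they do.

\begin{itemize}
\item \emph{A path with fixed directions:} The hyperplanes $w\cdot y=0$ of the
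rules, together with the coordinate hyperplanes, cut $\RR^n$ into finitely many
pointed rational cones. Let $\Gamma$ be the finite set of primitive integer
vectors on their edges, and $r_{\max}=\max_{r\in\Gamma}|r|$. We take
$R_0\ge nr_{\max}$ in Eq.~\eqref{eq:radii}, and fix an integer
$q\ge2r_{\max}/\delta$.

By Carath\'eodory's theorem, $\nu=\sum_i\lambda_ir_i$ with $\lambda_i\ge0$,
where the $r_i\in\Gamma$ are at most $n$ independent edges of one closed cone.
They lie in one orthant, so $\sum_i\lambda_i\le\sum_i|\nu_i|=O(N)$. We start
from the lattice point
\begin{equation}
c_0=\sum_i\lfloor\lambda_i\rfloor r_i ,
\end{equation}
for which $\nu\in W(c_0,R_0)$. We make $q\lfloor\lambda_1\rfloor$ steps
$-r_1/q$, then $q\lfloor\lambda_2\rfloor$ steps $-r_2/q$, and so on. No form
$w\cdot y$ changes sign on the cone, so this path is monotone.

\item \emph{Division into runs:} The path has at most $n$ legs, and by
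Lemma~\ref{lem:path} the radius changes at most $n$ times. There are thus at
most $2n$ runs with fixed direction $r$ and fixed radius $R$. On each leg
$|w\cdot c_t|$ is affine in $t$. The ends of the runs are therefore found by
solving a bounded number of linear inequalities, with numbers of $O(\log N)$
bits.

\item \emph{Transfer matrices:} Within a run, consider the $q$ steps from a
lattice point $c$ to $c-r$. Label the integrals in the first and last windows by
their offsets from the centre, which form the fixed set $W(0,R)$. The offsets of
the integrals which leave at each step do not depend on $c$, and neither do the
rules applied to them. The $q$ steps therefore multiply the row vector of
coefficients by
\begin{equation}
B(c)/g(c).
\end{equation}
Here $B$ is a square matrix of polynomials in $c$, and $g$ is the product of the
pivots. Both depend only on $r$ and $R$, and so have bounded size and degree. By
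Lemma~\ref{lem:step}, $g(c)\ne0$ for every such block in the run. Fewer than $q$
steps remain at either end of the run, and we perform them directly.

\item \emph{Multiplying the matrices:} Let $c'$ be the start of the first block,
and put $B_\tau=B(c'-\tau r)$. We need $B_0B_1\cdots B_{k-1}$ for some $k=O(N)$.
We use the baby-step giant-step method of~\cite{chudnovsky,bgs}. With
$l=\lfloor\sqrt k\rfloor$, we compute the matrix of polynomials in $\tau$
\begin{equation}
\widehat B(\tau)=B_\tau B_{\tau+1}\cdots B_{\tau+l-1}
\end{equation}
by a balanced tree of products. We evaluate it at $\tau=0,l,\dots,(l-1)l$,
multiply the values in order, and then multiply by the remaining $k-l^2\le2l$
factors.

The entries of $\widehat B$ have degree $O(l)$. Polynomials of this degree can
be multiplied, and evaluated at $l$ points, in $\tO(l)$
operations~\cite[Chapters 8 and 10]{mca}. The product thus costs $\tO(\sqrt N)$
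operations. The product of the denominators $g$ is computed in the same way.
\end{itemize}

After at most $2n$ runs we multiply by the table and divide by the accumulated
denominator, which is known to be non-zero. This proves part (iii).

\section{Large integral coefficients}
\label{sec:large}

In AIR, large coefficients are replaced by symbols. The elimination must then
decide numerically whether a masked coefficient vanishes, and the nested
substitutions are left for the end. Here the first problem does not arise,
because the pivots are known in advance. We now bound the cost of the second.

Clear denominators so that the rules have coefficients in
$\ZZ[x]=\ZZ[x_1,\dots,x_v]$, and write the table over a common denominator
$\Delta_0\in\ZZ[x]$. The reduction then has the common denominator
\begin{equation}
\label{eq:Delta}
\Delta=\Delta_0\prod b(w\cdot\mu),
\end{equation}
where the product runs over the $O(N)$ pivots. Its numerators are entries of a
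product of $O(N)$ matrices of bounded size, one for each step and one for the
table. All indices which occur are $O(N)$. Each pivot and each matrix entry is
therefore a polynomial of bounded degree in $x$, with integer coefficients of
magnitude $N^{O(1)}$.

The sum of the absolute values of the coefficients of a polynomial is
submultiplicative. A product of $k$ consecutive matrices thus has degree $O(k)$,
with integers of $O(k\log N)$ bits. Two such products can be multiplied in
$k^{v+1}(\log N)^{O(1)}$ bit operations, by Kronecker substitution and fast
integer multiplication~\cite[Chapter 8]{mca}. A balanced tree of products then
costs $\tO(N^{v+1})$ in total, and the same holds for $\Delta$. This proves part
(iv). The resulting fractions need not be in lowest terms.

When only $d$ is symbolic, this cost is optimal up to logarithms for expanded
output. For the tadpole with $z=\ell^2-1$ we have
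\begin{equation}
[N]\equiv\prod_{j=1}^{N-1}\frac{d-2j}{2j}\;[1].
\end{equation}
The coefficient of $d^{N-1-i}$ in $\prod_j(d-2j)$ has magnitude at least $2^i$,
so the expanded numerator already occupies at least of order $N^2$ bits.

The algorithm of Section~\ref{sec:fast} can also be run at numerical values of
$x$ modulo a prime $\pi$. It evaluates the polynomial numerators and $\Delta$,
and divides only at the end. The result is therefore correct whenever the value
found for $\Delta$ is non-zero. If $\pi$ exceeds a suitable fixed power of $N$,
each factor in Eq.~\eqref{eq:Delta} remains a non-zero polynomial modulo $\pi$.
A non-zero polynomial of degree $D$ vanishes at a uniformly random point with
probability at most $D/\pi$~\cite{schwartz}. A random evaluation thus fails with
probability $O(N/\pi)$, and every failure is detected.

\section{Reduction of one-loop bubbles}
\label{sec:bubble}

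A complete set can be much smaller than the one in Lemma~\ref{lem:cover}. We
illustrate this with the massless bubble, $z_1=\ell^2$ and $z_2=(\ell+p)^2$, for
$p^2\ne0$ and symbolic $d$. Its IBP identities are $T_1(\nu)\equiv0$ and
$T_2(\nu)\equiv0$, where
\begin{align}
T_1(\nu)&=(d-2\nu_1-\nu_2)[\nu]-\nu_2[\nu-e_1+e_2]+p^2\nu_2[\nu+e_2],\\
T_2(\nu)&=(d-\nu_1-2\nu_2)[\nu]-\nu_1[\nu+e_1-e_2]+p^2\nu_1[\nu+e_1].
\end{align}
Write $\nu_{12}=\nu_1+\nu_2$. The combination
$(d-2\nu_1-\nu_2-1)T_2(\nu)+\nu_1T_1(\nu+e_1-e_2)$ and its mirror image give the
familiar recurrences
\begin{equation}
\label{eq:up}
(d-2\nu_{12})(d-\nu_{12}-1)[\nu]\equiv-p^2\nu_i(d-2\nu_i-2)[\nu+e_i],
\qquad i=1,2.
\end{equation}
These are two rules with $w=(-1,-1)$. Replacing $\nu$ by $\nu-e_i$ gives two
rules with $w=e_i$:
\begin{equation}
\label{eq:down}
p^2(\nu_i-1)(d-2\nu_i)[\nu]\equiv-(d-2\nu_{12}+2)(d-\nu_{12})[\nu-e_i].
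\end{equation}

Let $u$ be a unit vector. If some $u_i\ge1/3$, we use Eq.~\eqref{eq:down}.
Otherwise the component of larger magnitude satisfies $u_i\le-1/\sqrt2$. Then
$-u_1-u_2>1/\sqrt2-1/3>1/3$, and we use Eq.~\eqref{eq:up}. The four rules are
thus complete, with $\delta=1/3$, $\Lambda=\rho=2$ and $\beta=1$.

The pivot in Eq.~\eqref{eq:down} vanishes on the whole line $\nu_i=1$. A safe
window is either far from this line, or has its centre close to it. In the
second case the rule is applied only on the side of the window where $\nu_i>1$.
This is the mechanism of Lemma~\ref{lem:step} in its simplest form.

\section{Conclusions}
\label{sec:conclusions}

We have shown that every topology with an invertible external Gram matrix has a
finite, complete set of symbolic reduction rules. Completeness is certified by a
covering of the directions in index space with finitely many cones. From such a
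set we obtain a reduction with $O(N)$ seeds, which is optimal, and an evaluation
of the coefficients with $\tO(\sqrt N)$ operations. The results hold for any
number of loops, for arbitrary masses and for all integer indices.

The improvement concerns guarantees and the growth with $N$ at a fixed topology.
We have not implemented the algorithm, and we make no claim about its speed at
the values of $N$ in present calculations. The worst-case constants are very
large: the set of Lemma~\ref{lem:cover} gives $R_n\le(\beta+1)\,2^{O(n^4)}$, and
$\beta$ and $R_*$ have to be computed for each topology. In particular, we have
not proved that the very narrow tubes of~\cite{tube} always suffice. Finding
small complete sets for multiloop topologies, for example with the methods
of~\cite{smithzeng,seedless,generating}, is the natural next step.

\end{document}
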